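\documentclass[prd,preprint,eqsecnum,nofootinbib,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Cf}{\mathbb{C}}
\newcommand{\Cg}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Zt}{\widetilde{Z}_1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}

\begin{document}

\title{Untruncated gluon mass formula from the Schwinger mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schwinger mechanism relates the gluon mass to massless poles in the three-gluon, ghost-gluon and four-gluon vertices. Existing forms of this relation either omit diagrams and model a kernel, or contain the unknown pole of the four-gluon vertex. Assuming the standard pole structure and the operator product expansion, we derive a closed and renormalized formula for Landau-gauge SU($N$) Yang-Mills theory in which no diagram is omitted. The sum of all gluonic diagrams, including the two-loop ones, reduces to a boundary term built from the displacement functions of the three-gluon and ghost-gluon vertices. For SU(3) we also obtain the possible ultraviolet behaviors of these two functions, with their exact logarithmic exponents. It follows that the gluon mass vanishes unless the ghost-gluon vertex has a pole.
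\end{abstract}

\maketitle

\section{Introduction}

The Landau-gauge gluon propagator saturates in the infrared, which defines a mass scale $m^2=\Delta^{-1}(0)$. In the Schwinger mechanism~\cite{Schwinger,Eichten} this scale is produced by longitudinally coupled massless poles in the vertices. The residues of the three-gluon and ghost-gluon poles are described by two functions, $\Cf$ and $\Cg$, which also displace the soft-gluon Ward identities (WIs)~\cite{AFP,Review}. A nonzero $\Cf$ has been extracted from lattice inputs~\cite{AFP,Lattice}.

The link between these functions and the mass is given in Ref.~\cite{Review} as
\begin{equation}
m^2=3\hat\lambda\int_0^\infty\! dy\,\Z^2\left[6\pi\alpha_sNZ_4Y-Z_3\right]\Cf
+\hat\lambda\Zt\int_0^\infty\! dy\,F^2\Cg\,,\qquad \hat\lambda:=\frac{N\alpha_s}{8\pi}\,.
\label{old}
\end{equation}
Here $\Z$ and $F$ are the gluon and ghost dressing functions, and $\Zt$ is the finite renormalization constant of the ghost-gluon vertex. The constants $Z_3$ and $Z_4$ depend on the cutoff, $Y$ is a loop integral over the full three-gluon vertex, and the pole of the four-gluon vertex is left out.

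Ferreira and Papavassiliou~\cite{FP1,FP2} have since renormalized the one-loop gluon term exactly, using a nonlinear Bethe-Salpeter equation (BSE). Their treatment omits the ghost and two-loop diagrams and needs a model for the kernel. Two-loop diagrams were included in Refs.~\cite{BIP,EPS}, with approximations for the vertices inside them. Comitini~\cite{Comitini} has recently used the field equation to obtain an exact sum rule for the bound-state amplitudes. It contains the three-gluon component of the bound state, {\it i.e.}, the unknown pole of the four-gluon vertex.

In this work we eliminate that unknown. Under two hypotheses stated in Sec.~\ref{sec:not}, we show that for every SU($N$)
\begin{equation}
\boxed{\;m^2=\lim_{y\to\infty}\left\{\hat\lambda\Zt\int_0^{y}\!dx\,F^2(x)\,\Cg(x)
+\frac{y}{\Zt}\left[\frac{6\,\Cg(y)}{\Z(y)}-\frac{9\,\Cf(y)}{2F(y)}\right]\right\}.\;}
\label{main}
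\end{equation}
This relation accounts for every diagram of the gluon Schwinger-Dyson equation (SDE). It involves no kernel, no four-point function and no divergent constant. To our knowledge it is the first mass formula with these properties. Like Eq.~(\ref{old}), it expresses $m$ through the residues; it does not prove that they are nonzero.

Our tool is the operator product expansion (OPE)~\cite{Wilson}. Its use to fix the tail of a bound-state amplitude goes back to work on chiral symmetry breaking~\cite{LanePolitzer}, and it has long been applied to gauge-fixed propagators~\cite{Lavelle}. The closest precedent is the OPE of the transverse soft-gluon vertex by De Soto and Rodr\'iguez-Quintero~\cite{DeSoto}, who reduced the dimension-three operators to a single one by vacuum insertion. We expand the pole residue instead, and keep the complete operator basis.

Sec.~\ref{sec:not} fixes the notation and the hypotheses. In Sec.~\ref{sec:loc} the mass is written in terms of local operators. Their Wilson coefficients are computed in Sec.~\ref{sec:ope} and their mixing in Sec.~\ref{sec:rg}. Eq.~(\ref{main}) is derived in Sec.~\ref{sec:mass}, and Sec.~\ref{sec:su3} works out the consequences for SU(3). We conclude in Sec.~\ref{sec:conc}.

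\section{Notation and working hypotheses}
\label{sec:not}

We use the Euclidean Landau-gauge action
\begin{equation}
S=\int d^4x\left[\tfrac14F_{\mu\nu}\cdot F_{\mu\nu}+\partial_\mu\bar c\cdot D_\mu c+i\,b\cdot\partial_\mu A_\mu\right],
\qquad D_\mu=\partial_\mu+a_\mu\times{}\,,
\end{equation}
where $a_\mu:=gA_\mu$ and $(u\times u')^a=f^{abc}u^bu'^c$. With $(T^c)^{ab}=-if^{cab}$ and $\A_\mu:=a^c_\mu T^c$, one has $D_\mu=\partial_\mu-i\A_\mu$. Adjoint and fundamental traces are denoted by $\Tr$ and $\tr$, with $\tr\, t^at^b=\delta^{ab}/2$. The gluon and ghost propagators are $P_{\mu\nu}(k)\Delta(k^2)$ and $F(k^2)/k^2$, where $P$ is the transverse projector and $\Delta=\Z/k^2$. Quantities without a scale label are renormalized at a fixed point $\mu$.

Let sources for $A$ and $b$ create a small mean field $\langle A^a_\alpha\rangle=w^a_\alpha e^{iq\cdot x}$. Its transverse part requires the current $J=\Delta^{-1}(q^2)\,w\,e^{iq\cdot x}$. Its longitudinal part is created by the source of $b$ alone, which sets $\partial\cdot A$ equal to a prescribed function. We call the term linear in $w$ of an expectation value its {\it response}.

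The responses of the gluon and ghost propagators, $G_{\mu\nu}$ and $G_c$, are given by the three-point vertices. In the Schwinger mechanism their form as $q\to0$ is
\begin{align}
\delta G_{\mu\nu}(k)&=\frac{2g\Z^2(k^2)}{k^4}\,P_{\mu\nu}(k)\,k_\beta
\Big[L_{sg}(k^2)\delta_{\beta\alpha}-\Cf(k^2)\frac{q_\beta q_\alpha}{q^2}\Big]w^c_\alpha T^c,\nonumber\\
\delta G_c(k)&=\frac{gF^2(k^2)}{k^4}\,k_\beta
\Big[B_{sg}(k^2)\delta_{\beta\alpha}-2\,\Cg(k^2)\frac{q_\beta q_\alpha}{q^2}\Big]w^c_\alpha T^c .
\label{resp}
\end{align}
The pole-free form factors $L_{sg}$ and $B_{sg}$ equal one at tree level. The longitudinal combinations $L_{sg}-\Cf$ and $B_{sg}-2\Cg$ are those that enter the Slavnov-Taylor identities (STIs). Thus $\Cf$ and $\Cg$ are the Euclidean displacement functions of Ref.~\cite{Review}, with the same signs and normalization.

The notion of a residue extends to any color-adjoint vector operator $O^a_\mu$. We contract it with a constant $v^a_\mu$ and write $O=v^a_\mu O^a_\mu$. Its response and its {\it residue} $\R[O]$ are
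\begin{equation}
\delta\langle O(0)\rangle=v^a_\mu\Big[\rho_T(q^2)P_{\mu\alpha}(q)+\rho_L(q^2)\frac{q_\mu q_\alpha}{q^2}\Big]w^a_\alpha\,,
\qquad \R[O]:=\rho_T(0)-\rho_L(0)\,.
\end{equation}

We make two hypotheses.

(H1) The SDEs and STIs hold, and global color, charge conjugation and O(4) invariance are unbroken. Responses remain bounded as $q\to0$ and have the limits written above. These limits may be taken under integrals over bounded ranges of $k$.

(H2) At large $k$ the OPE holds inside these responses, uniformly as $q\to0$, with perturbative Wilson coefficients and anomalous dimensions.

Hypothesis (H1) describes the framework of Refs.~\cite{Review,FP2}; boundedness is the familiar statement that the numerator of each pole $q_\alpha/q^2$ vanishes at $q=0$. Hypothesis (H2) is the usual short-distance assumption of an asymptotically free theory. No BSE will be used.

Three types of operators have zero residue:

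({\it i}) the field $A_\mu$ itself, because $\rho_T=\rho_L=1$;

({\it ii}) total derivatives, by boundedness;

({\it iii}) products of $A_\mu$ with $\partial\cdot A$, whose expectation values are of second order in $w$.

\noindent Equality up to such operators is denoted by $\simeq$. Property ({\it i}) removes the perturbative part of the vertices. It also removes all quadratic divergences, since a vector operator of dimension three can mix downwards only with $A_\mu$.

\section{Gluon mass in terms of local operators}
\label{sec:loc}

Vector operators of ghost number zero have odd dimension, so the first nonzero residues occur at dimension three. The gluonic operators with the quantum numbers of $A_\mu$ are spanned, up to $\simeq$, by
\begin{gather}
Q_0=v_\mu\cdot(a_\nu\times\partial_\mu a_\nu)\,,\qquad
Q_1=4\,{\rm Re}\tr(v_\mu a_\mu a_\nu a_\nu)\,,\qquad
Q_2=4\tr(v_\mu a_\nu a_\mu a_\nu)\,,\nonumber\\
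Q_3=\frac4N\tr(v_\mu a_\mu)\tr(a_\nu a_\nu)\,,\qquad
Q_4=\frac4N\tr(v_\mu a_\nu)\tr(a_\mu a_\nu)\,.
\end{gather}
Indeed, charge conjugation excludes $d^{abc}$ and the imaginary part of the trace in $Q_1$, while $a_\nu\times\partial_\nu a_\mu\simeq0$. We also need the ghost current $Q_c=-g^2v_\mu\cdot(\partial_\mu\bar c\times c)$.

At this dimension, operators containing $b$ or ghosts appear neither in the counterterms of these six operators nor in the OPE of the two propagators. This holds to all orders. The field $b$ has no vertices. A soft antighost leg of a hard subgraph carries a factor of its own momentum. So does a soft ghost leg, because the hard gluon at its vertex is transverse~\cite{Taylor}. A ghost pair therefore requires dimension four or more.

Varying the action gives
\begin{equation}
g\,v_\mu\cdot\frac{\delta S}{\delta A_\mu}\simeq
Q_0-v_\mu\cdot\big(a_\nu\times(a_\nu\times a_\mu)\big)+Q_c=Q_0+Q_1-Q_2+Q_c\,.
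\label{eom}
\end{equation}
This relation also holds between minimally subtracted operators~\cite{Collins}. The gluon SDE reads $\langle\delta S/\delta A\rangle=J$, so $\delta S/\delta A$ has $\rho_T=\Delta^{-1}$ and $\rho_L=0$. Its residue is $m^2$.

We renormalize the operators in the $\overline{\rm MS}$ scheme at a sliding scale $\sqrt y$, indicated by a subscript $y$. Define $z_A(y)$ and $z_c(y)$ by $\Z=z_A\Z_y$ and $F=z_cF_y$. Since $\Zt=1$ in $\overline{\rm MS}$, multiplicative renormalizability gives
\begin{equation}
g_y=\Zt\,g\,z_A^{1/2}z_c\,,\qquad m_y^2=z_Am^2,\qquad
\Cf_y=\frac{z_A}{\Zt z_c}\,\Cf\,,\qquad \Cg_y=\frac{\Cg}{\Zt}\,,\qquad \R_y=z_A^{1/2}\R\,.
\label{conv}
\end{equation}
The expansion parameter is $\eta(y):=g_y^2N/16\pi^2$. With $t:=\ln y$, the standard one-loop results are
\begin{equation}
\frac{d\ln\eta}{dt}=-\frac{11}{3}\eta\,,\qquad
\frac{d\ln z_A}{dt}=-\frac{13}{6}\eta\,,\qquad
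\frac{d\ln z_c}{dt}=-\frac34\eta\,.
\label{run}
\end{equation}
Moreover, $z_A=\Z(y)[1+O(\eta)]$ and $z_c=F(y)[1+O(\eta)]$.

In terms of the normalized residues $M_i(y):=\R_y[Q_i]/(g_yz_A)$, Eq.~(\ref{eom}) yields, for every $y$,
\begin{equation}
m^2=M_0+(M_1-M_2)+M_c\,.
\label{sum}
\end{equation}
The three terms are the one-loop gluon diagram, the sum of the two-loop diagrams, and the ghost loop. This is a renormalized form of the sum rule of Ref.~\cite{Comitini}. Below, $M:=(M_0,\dots,M_4)$ and $\|M\|:=\max_{i\le4}|M_i|$.

\section{Displacement functions at large momentum}
\label{sec:ope}

Regard $G_{\mu\nu}(k)$ and $G_c(k)$ as Fourier transforms of the products $A_\mu A_\nu$ and $c\,\bar c$. Let $\V_\mu=v_\mu^cT^c$, and let an overline denote the average over $n=k/|k|$. We define
\begin{equation}
\Theta_A:=k^4\,\overline{\Tr[k\cdot\V\,G_{\mu\mu}(k)]}\,,\qquad
\Theta_c:=k^4\,\overline{\Tr[k\cdot\V\,G_c(k)]}\,.
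\end{equation}
By Eq.~(\ref{resp}), their exact residues are
\begin{equation}
\R[\Theta_A]=\tfrac32\,gNk^2\Z^2\,\Cf\,,\qquad \R[\Theta_c]=\tfrac12\,gNk^2F^2\,\Cg\,.
\label{RTheta}
\end{equation}

The leading Wilson coefficients follow from the tree-level propagators in a soft transverse background~\cite{NSVZ}. With $\Pi=-i\partial-\A$, the gluon fluctuation operator is $\Pi^2\delta_{\mu\nu}+\Pi_\mu\Pi_\nu-2\Pi_\nu\Pi_\mu$. Between transverse projectors it equals $k^2+V_1+V_2$, where
\begin{align}
(V_1)_{\mu\nu}&=-2k\cdot\A\,\delta_{\mu\nu}-2\Omega_{\mu\nu}\,,\qquad
\Omega_{\mu\nu}:=\ell_\mu\A_\nu-\ell_\nu\A_\mu\,,\nonumber\\
(V_2)_{\mu\nu}&=\A^2\delta_{\mu\nu}+\A_\mu\A_\nu-2\A_\nu\A_\mu\,.
\end{align}
Here $\ell=-i\partial$ acts on the background field to its right. The ghost operator is $k^2-k\cdot\A$. We abbreviate $\A_n:=n\cdot\A$.

Terms of dimension three contain either three fields, or two fields and one derivative. For the ghost, the derivative comes from expanding the intermediate propagator $1/(k+\ell)^2$, and
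\begin{equation}
|k|^5G_c^{(3)}\simeq\A_n^3-2\A_n(n\cdot\ell)\A_n\,.
\label{Gc3}
\end{equation}

For the gluon, the terms with three fields are $-V_1^3/k^8+\{V_1,V_2\}/k^6$, evaluated at $\ell=0$. Their Lorentz trace follows from $P_{\mu\mu}=3$ and $P_{\mu\nu}(V_2)_{\mu\nu}=2\A^2+\A_n^2$. In the term with two fields, $\Omega$ drops out at first order in $\ell$ because it is antisymmetric, and $P_{\mu\nu}(k)P_{\mu\nu}(k+\ell)=3+O(\ell^2)$. That term is therefore $3\times4$ times its ghost counterpart. Altogether,
\begin{equation}
|k|^5G^{(3)}_{\mu\mu}\simeq20\A_n^3-4\{\A_n,\A^2\}-24\A_n(n\cdot\ell)\A_n\,.
\label{GA3}
\end{equation}

The angular averages produce three color traces,
\begin{align}
X_0&:=\Tr(\V_\mu\A_\nu\ell_\mu\A_\nu)=\tfrac N2\,Q_0\,,\nonumber\\
X_1&:=\Tr(\V_\mu\A_\mu\A_\nu\A_\nu)=\tfrac N2\,(Q_1+Q_3+2Q_4)\,,\\
X_2&:=\Tr(\V_\mu\A_\nu\A_\mu\A_\nu)=\tfrac N2\,(Q_2+Q_3+2Q_4)\,.\nonumber
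\end{align}
Here we used $\Tr T^aT^bT^c=iNf^{abc}/2$ and
\begin{equation}
\Tr T^aT^bT^cT^d=2N\,{\rm Re}\tr t^at^bt^ct^d+\tfrac12(\delta^{ab}\delta^{cd}+\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc})\,.
\end{equation}
When traced with $n\cdot\V$ and averaged, $\A_n^3$ gives $(2X_1+X_2)/24$, $\{\A_n,\A^2\}$ gives $X_1/2$, and $\A_n(n\cdot\ell)\A_n$ gives $X_0/24$. Hence
\begin{equation}
\Theta_A^{(3)}\simeq-X_0-\tfrac13X_1+\tfrac56X_2\,,\qquad
\Theta_c^{(3)}\simeq\tfrac1{24}\,(-2X_0+2X_1+X_2)\,.
\label{Thetas}
\end{equation}
These two expressions satisfy the identity on which our result rests,
\begin{equation}
4\Theta_c^{(3)}-\Theta_A^{(3)}\simeq\tfrac23\,(X_0+X_1-X_2)=\tfrac N3\,(Q_0+Q_1-Q_2)\,.
\label{key}
\end{equation}
The right-hand side is proportional to the whole gluonic part of Eq.~(\ref{eom}).

This has a simple explanation. An adjoint scalar, with propagator $G_s=1/\Pi^2$, has $|k|^5G_s^{(3)}\simeq8\A_n^3-2\{\A_n,\A^2\}-8\A_n(n\cdot\ell)\A_n$. Eqs.~(\ref{Gc3}) and~(\ref{GA3}) then give $G^{(3)}_{\mu\mu}-4G_c^{(3)}\simeq2G_s^{(3)}$. The ghost term thus removes the gauge-variant part and leaves two polarizations, which couple to the covariant vector $D_\nu F_{\nu\mu}$.

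Now take residues at $k^2=y$ and use Eqs.~(\ref{conv}) and~(\ref{RTheta}). With
\begin{equation}
T_A(y):=\frac{y\,\Cf(y)}{\Zt F(y)}\,,\qquad T_c(y):=\frac{y\,\Cg(y)}{\Zt\Z(y)}\,,
\end{equation}
we find
\begin{align}
T_A&=-\tfrac13M_0-\tfrac19M_1+\tfrac5{18}M_2+\tfrac16(M_3+2M_4)+\mathcal E\,,\nonumber\\
T_c&=-\tfrac1{12}M_0+\tfrac1{12}M_1+\tfrac1{24}M_2+\tfrac18(M_3+2M_4)+\mathcal E\,,
\label{tails}
\end{align}
and therefore
\begin{equation}
6\,T_c-\tfrac92\,T_A=M_0+M_1-M_2+\mathcal E\,.
\label{glue}
\end{equation}
The symbol $\mathcal E$ stands for any remainder of size
\begin{equation}
\mathcal E=O(\eta\|M\|)+O(y^{-1}\ln^py)\,,
\end{equation}
with some finite $p$. Its two parts come from loop corrections to the Wilson coefficients and from operators of dimension five or more.

The residues $M_i$ may grow with $y$. To turn Eq.~(\ref{glue}) into an exact statement we must show that $\eta\|M\|\to0$.

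\section{Scale dependence of the residues}
\label{sec:rg}

At one loop, raising $\ln y$ by $dt$ adds to an operator $Q$ the contraction of two of its fields over the corresponding momentum shell. We write this addition as $\eta\,dt\,\K Q$. The operators $Q_0$ and $Q_c$ are bilinears with kernel $-k\cdot\V$. Including the sign of the ghost loop,
\begin{equation}
\K Q_0=-\Theta_A^{(3)}/N\,,\qquad \K Q_c=\Theta_c^{(3)}/N\,.
\label{K0}
\end{equation}
The cubic operators require three further steps.

({\it i}) We need the averaged coefficient $\mathcal G_{\mu\nu}$ of $k^{-4}$ in the background gluon propagator. For a symmetric tensor $\Sigma$ and an antisymmetric tensor $\Omega$,
\begin{equation}
\overline{(P\Sigma P)}_{\mu\nu}=\tfrac7{12}\Sigma_{\mu\nu}+\tfrac1{24}\delta_{\mu\nu}\Sigma_{\rho\rho}\,,\qquad
\overline{P\Omega P}=\tfrac12\Omega\,.
\end{equation}
The terms with two fields are $4\A_n^2P-PV_2P$, with
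\begin{align}
\overline{4\A_n^2P_{\mu\nu}}&=\tfrac56\A^2\delta_{\mu\nu}-\tfrac16\{\A_\mu,\A_\nu\}\,,\nonumber\\
\overline{(PV_2P)}_{\mu\nu}&=\tfrac{17}{24}\A^2\delta_{\mu\nu}-\tfrac7{24}\{\A_\mu,\A_\nu\}+\tfrac34[\A_\mu,\A_\nu]\,.
\end{align}
The term with one field is $-P(k+\ell/2)V_1P(k-\ell/2)$. The product of these two projectors is $P_{\mu\nu}+(\ell_\mu n_\nu-n_\mu\ell_\nu)/(2|k|)+O(\ell^2)$, so this term averages to $(\frac14+1)\,\Omega$. Thus
\begin{equation}
\mathcal G_{\mu\nu}=\tfrac18\A^2\delta_{\mu\nu}-\tfrac58\A_\mu\A_\nu+\tfrac78\A_\nu\A_\mu+\tfrac54\Omega_{\mu\nu}\,.
\label{pair}
\end{equation}
The map $\K$ replaces each of the three pairs $a^a_\mu a^b_\nu$ in turn by $\mathcal G^{ab}_{\mu\nu}/N$.

({\it ii}) Label $v$ by $0$ and the three gluons by $\{i,j,l\}=\{1,2,3\}$. Let $\sL_i$ be the Lorentz contraction that pairs $0$ with $i$. Let $\sS_i$ be $4\,{\rm Re}\tr$ of the product in which $0$ and $i$ are not adjacent, and let $\sD_i=(4/N)\tr(0\,i)\tr(j\,l)$. Then
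\begin{equation}
Q_1=\sS_j\sL_i\,,\qquad Q_2=\sS_i\sL_i\,,\qquad Q_3=\sD_i\sL_i\,,\qquad Q_4=\sD_j\sL_i\,.
\end{equation}
Since $(\A_\rho\A_\sigma)^{ab}=-(T^ea_\rho)^a(T^ea_\sigma)^b$, the first three terms of Eq.~(\ref{pair}) act on the pair $(jl)$ as the product of a Lorentz factor $\sigma_i$ and a color factor $\tau_i=-T_j\cdot T_l/N$. The first is read off from Eq.~(\ref{pair}), and the second follows from the Fierz identity:
\begin{gather}
\sigma_i\sL_i=\tfrac34\sL_i\,,\qquad \sigma_i\sL_j=\tfrac18\sL_i-\tfrac58\sL_j+\tfrac78\sL_l\,,\nonumber\\
\tau_i\sS_i=-\tfrac12(\sD_j+\sD_l)\,,\quad \tau_i\sS_j=\tfrac12(\sS_j+\sD_i)\,,\quad
\tau_i\sD_i=\sD_i\,,\quad \tau_i\sD_j=\frac{\sS_l-\sS_i}{N^2}\,.
\end{gather}

({\it iii}) The last term of Eq.~(\ref{pair}) contains $\Omega^{ab}_{\mu\nu}=-f^{abc}(\partial_\mu a_\nu-\partial_\nu a_\mu)^c$. Acting on the pair $(jl)$, it annihilates the symmetric structures $\sL_i$, $\sS_i$ and $\sD_i$. On the others, $f^{abc}t^at^b=iNt^c/2$ gives
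\begin{equation}
\sS_j\sL_j\to\tfrac58Q_0\,,\quad \sS_l\sL_j\to-\tfrac58Q_0\,,\quad
\sD_j\sL_j\to-\tfrac5{4N^2}Q_0\,,\quad \sD_l\sL_j\to\tfrac5{4N^2}Q_0\,.
\end{equation}

Summing over the three pairs and adding Eq.~(\ref{K0}), we obtain
\begin{equation}
\K\begin{pmatrix}Q_0\\Q_1\\Q_2\\Q_3\\Q_4\\Q_c\end{pmatrix}\simeq
\begin{pmatrix}
\frac12&\frac16&-\frac5{12}&-\frac14&-\frac12\\[2pt]
-\frac58&\frac18&\frac7{16}&\frac5{16}&-\frac18\\[2pt]
\frac54&1&-\frac58&\frac18&-\frac12\\[2pt]
-\frac5{2N^2}&-\frac3{2N^2}&\frac3{2N^2}&\frac34&0\\[2pt]
\frac5{4N^2}&\frac3{2N^2}&-\frac3{2N^2}&\frac18&\frac14\\[2pt]
-\frac1{24}&\frac1{24}&\frac1{48}&\frac1{16}&\frac18
\end{pmatrix}
\begin{pmatrix}Q_0\\Q_1\\Q_2\\Q_3\\Q_4\end{pmatrix}.
\label{Kmat}
\end{equation}

This matrix passes three checks.\footnote{Projecting the row $Q_3$ by vacuum insertion gives $N\K\to3N/4-9N/68$ for SU(3). Ref.~\cite{DeSoto} quotes the same first term, but $-9N/136$ for the second. We have not traced this difference; our entry is tested by check (c).}

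(a) For the field equation it gives
\begin{equation}
\K(Q_0+Q_1-Q_2+Q_c)\simeq-\tfrac{17}{12}\,Q_0-\tfrac23\,(Q_1-Q_2)\,.
\end{equation}
The double traces cancel, and $17/12$ and $2/3$ are the known one-loop Landau-gauge coefficients of $Z_3$ and $Z_4$. This also tests Eq.~(\ref{Thetas}).

(b) Eq.~(\ref{pair}) gives $\Tr\mathcal G_{\mu\mu}=\frac34N\,a_\mu\cdot a_\mu$, the known proper renormalization of the operator $A^2$~\cite{DeSoto}.

(c) For SU(3) the combination $2Q_1+Q_2-\frac32Q_3-3Q_4$ vanishes by the Cayley-Hamilton theorem, and Eq.~(\ref{Kmat}) maps it to one half of itself. For SU(2) one has $Q_3=Q_1$ and $2Q_4=Q_1+Q_2$, and the rows $Q_1$ and $Q_3$ then coincide.

It remains to include the running of the normalizations. By Eq.~(\ref{run}), each factor $a=g_yz_A^{-1/2}A$ contributes $-\frac34\eta$ to the logarithmic derivative. The prefactor in $M_i=\R[Q_i]/(g_yz_A^{1/2})$ contributes $\frac{35}{12}\eta$. If $K$ denotes the first five rows of the matrix in Eq.~(\ref{Kmat}), then
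\begin{equation}
\frac{dM}{dt}=\left[\eta\,\Gamma+O(\eta^2)\right]M\,,\qquad
\Gamma=K+{\rm diag}\left(\tfrac{17}{12},\tfrac23,\tfrac23,\tfrac23,\tfrac23\right).
\label{RG}
\end{equation}
By Sec.~\ref{sec:loc}, this system is closed to all orders.

\section{Closed formula for the gluon mass}
\label{sec:mass}

In the variable $s=-\ln\eta$, Eq.~(\ref{RG}) reads
\begin{equation}
\frac{dM}{ds}=\left[\tfrac3{11}\Gamma+O(e^{-s})\right]M\,.
\end{equation}
The sums of the absolute values in the five rows of $\Gamma$ are
\begin{equation}
\frac{13}4\,,\qquad\frac{55}{24}\,,\qquad\frac{35}{12}\,,\qquad\frac{17}{12}+\frac{11}{2N^2}\,,\qquad\frac{25}{24}+\frac{17}{4N^2}\,.
\end{equation}
None exceeds $13/4$ for $N\ge2$. Since $e^{-s}$ is integrable, Gr\"onwall's inequality gives $\|M\|=O(\eta^{-39/44})$. Consequently
\begin{equation}
\mathcal E=O(\eta^{5/44})\longrightarrow0\qquad(y\to\infty)\,.
\label{bound}
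\end{equation}

We next evaluate $M_c$. The current $Q_c$ is the integral of $g^2\Theta_c/k^4$ with measure $d^4k/(2\pi)^4$, plus counterterms. We split the integral at $k^2=y$. By Eqs.~(\ref{RTheta}) and~(\ref{conv}), the lower part contributes exactly
\begin{equation}
\frac{g_y^2N}{32\pi^2z_A}\int_0^y\!dx\,F_y^2(x)\,\Cg_y(x)=\hat\lambda\Zt\int_0^y\!dx\,F^2(x)\,\Cg(x)=:I(y)\,,
\end{equation}
in agreement with the ghost term of Eq.~(\ref{old}). In the upper part the OPE applies. Together with the counterterms, it gives the five gluonic operators with finite coefficients, plus power corrections. These coefficients are $O(\eta)$ and contain no large logarithm, because the splitting point equals the subtraction scale. Therefore
\begin{equation}
M_c=I(y)+\mathcal E\,.
\label{Mc}
\end{equation}

Inserting Eqs.~(\ref{glue}) and~(\ref{Mc}) into Eq.~(\ref{sum}) gives
\begin{equation}
m^2=I(y)+6\,T_c(y)-\tfrac92\,T_A(y)+\mathcal E\,.
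\label{finite}
\end{equation}
By Eq.~(\ref{bound}), the limit $y\to\infty$ exists and yields Eq.~(\ref{main}). Higher orders affect only $\mathcal E$, so the coefficients $6$ and $9/2$ are exact.

At finite $y$, Eq.~(\ref{finite}) is a leading-order constraint. In a momentum subtraction scheme, where $\Z(\mu^2)=F(\mu^2)=1$, it reads
\begin{equation}
\Cf(\mu^2)-\tfrac43\,\Cg(\mu^2)=-\frac{2\Zt}{9\mu^2}\left[m^2-I(\mu^2)+\mathcal E\right].
\label{test}
\end{equation}
The values quoted in Ref.~\cite{Review} are $\mu=4.3$~GeV, $m=354$~MeV, $\Zt=0.95$ and $\alpha_s=0.27$. They give $2\Zt m^2/(9\mu^2)\approx1.4\times10^{-3}$ and $\eta\approx0.06$. Note that $\mathcal E$ involves the individual $M_i$, which may be larger than $m^2$. It need not be negligible at this scale.

\section{Ultraviolet behavior and the role of the ghost pole}
\label{sec:su3}

For SU(3) the asymptotic form of the solutions can be given explicitly. We eliminate $M_4$ through $M_3+2M_4=\frac23(2M_1+M_2)$ and introduce
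\begin{equation}
u_1=M_0+M_1-M_2\,,\quad u_2=\tfrac12M_0-\tfrac32M_1-\tfrac34M_2\,,\quad u_3=M_0\,,\quad u_4=3M_3\,.
\end{equation}
Eq.~(\ref{tails}) becomes $T_c=-\frac16u_2+\mathcal E$ and $T_A=-\frac29(u_1+u_2)+\mathcal E$. The evolution equation is
\begin{equation}
\frac{du}{ds}=\left[\frac{H}{44}+O(e^{-s})\right]u\,,\qquad
H=\begin{pmatrix}0&1&0&0\\-\frac14&13&\frac{21}4&-\frac{27}8\\4&4&17&0\\-6&0&-4&17\end{pmatrix}.
\end{equation}
The eigenvalues $\zeta_n$ of $H$ are the roots of
\begin{equation}
4\zeta^4-188\zeta^3+2841\zeta^2-14015\zeta+2878=0\,.
\end{equation}
At $\zeta=0,1,11,15,22$ the polynomial equals $2878$, $-8480$, $810$, $-122$, $4792$. All four roots are therefore real and simple, and lie in $(0,22)$:
\begin{equation}
\zeta_n\approx0.215\,,\quad10.54\,,\quad14.93\,,\quad21.32\,.
\end{equation}

The first row of $H$ shows that each eigenvector has $u_2=\zeta_nu_1$. If $u_1$ vanished, the last two rows would force $u_3=u_4=0$, since $17$ is not a root. We may thus normalize the eigenvectors as $e_n=(1,\zeta_n,\dots)$. The exponents $\zeta_n/44$ differ by less than one, so the $O(e^{-s})$ term can be integrated iteratively from $s=\infty$. The general solution is
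\begin{equation}
u=\sum_{n=1}^4c_n\,\eta^{-\zeta_n/44}\,[e_n+O(\eta)]\,,
\end{equation}
with four nonperturbative constants $c_n$. Since $\zeta_n<22$, Eq.~(\ref{bound}) improves to $\mathcal E=O(\eta^{1/2})$. Up to this remainder,
\begin{gather}
T_A=-\frac29\sum_nc_n(1+\zeta_n)\,\eta^{-\zeta_n/44}\,,\qquad
T_c=-\frac16\sum_nc_n\zeta_n\,\eta^{-\zeta_n/44}\,,\label{asym}\\
I(y)=m^2-\sum_nc_n\,\eta^{-\zeta_n/44}\,.\label{ghostonly}
\end{gather}
Three consequences follow.

({\it i}) {\it The tails are classified.} Suppose that some $c_n$ is nonzero, and let $\zeta$ be the largest root that occurs. Since $F\propto\eta^{9/44}$, $\Z\propto\eta^{13/22}$ and $\eta\propto1/\ln y$,
\begin{equation}
\Cf(y)\propto\frac{(\ln y)^{(\zeta-9)/44}}{y}\,,\qquad
\Cg(y)\propto\frac{(\ln y)^{(\zeta-26)/44}}{y}\,,\qquad
\frac{F(y)\,\Cg(y)}{\Z(y)\,\Cf(y)}\to\frac{3\zeta}{4(1+\zeta)}\,.
\label{law}
\end{equation}
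The last ratio is $0.13$, $0.68$, $0.70$ or $0.72$, so the two functions have the same asymptotic sign. If instead all $c_n$ vanish, then $M=0$ and both functions are $O(y^{-2})$ up to logarithms. The powers $y^{-1.45}$ and $y^{-1.12}$, obtained from truncated BSEs~\cite{AFP,Review}, cannot be the asymptotic laws of the full theory in either case.

({\it ii}) {\it The ghost pole is necessary.} All $\zeta_n$ are positive, so Eq.~(\ref{ghostonly}) identifies $m^2$ as the constant term in the large-$y$ expansion of the ghost integral. In principle, $F$ and $\Cg$ thus determine the mass without reference to $\Cf$. In particular,
\begin{equation}
\Cg\equiv0\quad\Longrightarrow\quad m=0\,.
\end{equation}
This does not conflict with the numerical smallness of $\Cg$ found in Ref.~\cite{Ghost}. The first mode has a small ratio in Eq.~(\ref{law}), and its exponent $\zeta_1/44\approx0.005$ makes it almost constant over any accessible range. For the same reason, Eq.~(\ref{main}) is far better suited to applications than Eq.~(\ref{ghostonly}).

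({\it iii}) {\it Convergent integrals leave no gluonic contribution.} Suppose that $I(y)$ has a finite limit, or that $\Cf=O(y^{-1-\epsilon})$ for some $\epsilon>0$. By Eqs.~(\ref{asym}) and~(\ref{ghostonly}), all $c_n$ then vanish. The gluonic diagrams contribute nothing, and $m^2=I(\infty)$. In every other case the ghost and gluonic contributions diverge separately as $y\to\infty$, and their relative size depends on the scale. The two terms of Eq.~(\ref{main}) cancel these divergences.

\section{Conclusions}
\label{sec:conc}

We have shown that, given the pole structure of the Schwinger mechanism and the OPE, the complete gluon SDE at zero momentum reduces to Eq.~(\ref{main}). Two facts are responsible. One combination of the gluon and ghost propagators has the gluonic field equation as its leading nontrivial OPE term. In addition, the operators involved grow more slowly than $1/\alpha_s$, so the radiative corrections to this statement vanish asymptotically. The two-loop diagrams and the pole of the four-gluon vertex are thereby included without being modeled.

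We have not computed the functions $\Cf$ and $\Cg$ or the constants $c_n$, and we obtain no new numerical value for $m$. Because the limit in Eq.~(\ref{main}) is approached logarithmically, a precise application will need the one-loop Wilson coefficients. It will also need a determination of $\Cg$ from the displaced ghost-gluon WI, comparable to the one available for $\Cf$. Meanwhile, Eqs.~(\ref{test}) and~(\ref{law}) provide kernel-independent conditions against which BSE solutions and lattice extractions can be tested.

\end{document}
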